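# Primitive ideals of U(𝔫) for arbitrary splitting Borel subalgebras of 𝔰𝔩∞, 𝔰𝔬∞ and 𝔰𝔭∞

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak n$ be the locally nilpotent radical of any splitting Borel subalgebra of $\mathfrak{sl}_\infty$, $\mathfrak{so}_\infty$ or $\mathfrak{sp}_\infty$. We classify the centrally generated primitive ideals of $U(\mathfrak n)$, and determine which of them are maximal and which have a Weyl algebra as quotient. For a class of $\mathfrak n$ containing the algebras studied by Ignatyev and Penkov, we classify all minimal primitive ideals. When the order defining $\mathfrak n$ is dense, we classify all primitive ideals.

## 1. Introduction

### Notation

The ground field is $\mathbb C$. Let $\Omega$ be a countably infinite linearly ordered set, and let $E_{ij}$ be the matrix units indexed by $\Omega$.

In type A put $f_{ij}=E_{ij}$ and $\varepsilon_i=1$. In types B, C, D, the set $\Omega$ carries an order-reversing involution $i\mapsto\bar i$, with one fixed point in type B and none otherwise, and
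$$f_{ij}=E_{ij}-\varepsilon_i\varepsilon_jE_{\bar j\bar i}.$$
Here $\varepsilon_i=-1$ if the type is C and $i>\bar i$, and $\varepsilon_i=1$ otherwise. Up to isomorphism, the locally nilpotent radicals of splitting Borel subalgebras are the algebras $\mathfrak n=\langle f_{ij}:i<j\rangle$; see [IP, §2.2].

The *mirror* of the position $(i,j)$ is $(\bar j,\bar i)$. Statements about mirrors are to be ignored in type A. Put $\kappa=1$ in type C and $\kappa=-1$ in types B, D. We record $\lambda\in\mathfrak n^*$ by the array $\lambda_{ij}=\varepsilon_j\lambda(f_{ij})$, $i<j$. The only constraint on this array is $\lambda_{\bar j\bar i}=\kappa\lambda_{ij}$.

Let $\Omega_-=\{1<2<\cdots\}$ consist of the elements with finitely many predecessors, and $\Omega_+=\{\cdots<2'<1'\}$ of those with finitely many successors. Let $\Omega_0$ be the rest. Put $a=|\Omega_-|$ and $b=|\Omega_+|$, so $0\le a,b\le\infty$. The space
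$$\mathfrak a=\langle f_{ij}:i\in\Omega_-,\ j\in\Omega_+\rangle$$
is an abelian ideal. We identify $\chi\in\mathfrak a^*$ with the $a\times b$ matrix $(\chi(f_{ij}))$.

In types A, C put $m=\min(a,b)$ and $\Delta_k=\det(f_{ij'})_{i,j\le k}$. In types B, D put $m=\lfloor a/2\rfloor$ and $\Delta_k=\operatorname{Pf}(f_{ij'})_{i,j\le 2k}$. By [IP, Theorem 2.6], the centre of $U(\mathfrak n)$ is the polynomial algebra in the $\Delta_k$, $1\le k\le m$.

For a sequence of scalars $c=(c_k)$, let $J_c$ be the ideal generated by all $\Delta_k-c_k$. By Schur's lemma, every centrally generated primitive ideal is some $J_c$.

### Previous results

Ignatyev and Penkov [IP, Theorem 3.7, Corollary 3.8] treat one order in each of the types A and C, namely $m=\infty$, $\Omega_0=\varnothing$. They prove that $J_c$ is primitive exactly when all $c_k\ne0$. In that case $J_c$ is maximal, and $U(\mathfrak n)/J_c$ is the Weyl algebra $W_\infty$ on countably many pairs of generators. They expect the same statements in types B and D.

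Ignatyev [I] classified the centrally generated primitive ideals for the corresponding special orders in types B and D. The finite-dimensional problem is solved in [IP], [I] and [IS].

For arbitrary $\Omega$, the best results I know are due to Ignatyev and Petukhov [IPt]. Let $I(\lambda)$ be the largest Poisson ideal of $S(\mathfrak n)$ vanishing at $\lambda$. They construct a surjection $\lambda\mapsto J(\lambda)$ from $\mathfrak n^*$ onto the set of primitive ideals of $U(\mathfrak n)$ such that
$$J(\lambda)=J(\mu)\iff I(\lambda)=I(\mu).\tag{1}$$
They also show that $I(\lambda)$ is centrally generated for generic $\lambda$, and they determine when $I(\lambda)\ne0$.

### New results

Call $\Omega$ *tight* if $1\le m<\infty$ and either $a=b=m$ (types A, C) or $a=2m$ (types B, D).

**Theorem A.** *Let the order and the type be arbitrary.*

1. *$J_c$ is primitive if and only if all $c_k$ are nonzero, except that $c_m$ is arbitrary when $\Omega$ is tight.*
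2. *A primitive $J_c$ is maximal if and only if $m=\infty$.*
3. *For primitive $J_c$, the quotient $U(\mathfrak n)/J_c$ is a Weyl algebra if and only if $m=\infty$ and either the type is A and $|\Omega_0|\le1$, or the type is C and $\Omega_0=\varnothing$.*

Thus the criterion of [IP] fails exactly for tight orders. The expectation in [IP] that the quotient is $W_\infty$ in types B and D is false.

A *rook matrix* has at most one nonzero entry, called a rook, in each row and column. For a rook matrix $\chi\in\mathfrak a^*$, let $\mathfrak p_\chi$ be the largest $\mathfrak n$-stable ideal of $S(\mathfrak a)=U(\mathfrak a)$ vanishing at $\chi$. Then $P_\chi=\mathfrak p_\chi U(\mathfrak n)$ is a two-sided ideal.

**Theorem B.** *Let the order and the type be arbitrary.*

1. *Every primitive ideal $J$ contains $P_\chi$ for exactly one rook matrix $\chi$, and $J\cap S(\mathfrak a)=\mathfrak p_\chi$.*
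2. *$P_\chi$ is primitive if and only if both of the following hold.*
   - (Row) *If $\Omega\setminus\Omega_+$ has a greatest element $q$, then every row $i<q$ of $\chi$ is nonzero.*
   - (Col) *If $\Omega\setminus\Omega_-$ has a least element $q$, then every column $j>q$ of $\chi$ is nonzero.*
3. *$P_\chi$ is maximal if and only if $a=b=\infty$ and $\chi$ has no zero row or column.*

Conditions (Row) and (Col) are vacuous for the two algebras of [IP], and also whenever $a$ and $b$ are finite. In these cases *the minimal primitive ideals are exactly the $P_\chi$, and every primitive ideal contains exactly one of them*. The ideals classified in [IP] correspond to the matrices with rooks at all the positions $(k,k')$.

To state the last theorem, define the *corner* $(i,j)$ of an array to be the submatrix with rows $\le i$ and columns $\ge j$. Let $r(i,j)\le\infty$ be its rank. The position $(i,j)$ has *label* $t$ if $r(i,j)<\infty$ and subtracting $tE_{ij}$ lowers the rank of this corner. A position has at most one label, because each minor is an affine function of $t$.

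A *generalized rook* is a pair $(X,Y)$, where $X$ is a final segment and $Y$ an initial segment of $\Omega$. It *lies in the corner* $(i,j)$, $i<j$, if $i\in X$ and $j\in Y$. We require it to lie in some corner. It *occupies* row $\min X$ and column $\max Y$, when these exist.

A *placement* is a countable multiset of generalized rooks, no two of which occupy the same row or column. Each rook that occupies both a row and a column is given a label in $\mathbb C^\times$. In types B, C, D we require invariance under the mirror $(X,Y)\mapsto(\bar Y,\bar X)$, with labels multiplied by $\kappa$. In types B, D, self-mirror rooks must have even or infinite multiplicity.

The rank function of a placement counts the rooks lying in each corner. Only labels at positions of finite rank are retained.

**Theorem C.** *Let $\Omega$ be dense, that is, without adjacent elements, and let the type be arbitrary.*

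1. *$J(\lambda)=J(\mu)$ if and only if $\lambda$ and $\mu$ have the same rank function and the same labels.*
2. *The rank functions with labels that occur are exactly those of placements.*

This classifies all primitive ideals for dense orders. Density cannot be dropped; see §6.

The proof of Theorem B is in the spirit of the Δ-methods of Bergen and Passman [BP]. The orbits used for Theorem C are infinite analogues of André's basic varieties [A] and of the two-sided orbits of Diaconis and Isaacs [DI].

## 2. Preliminaries

The map $E_{kl}\mapsto f_{kl}$ is equivariant, so for $x=(x_{ij})\in\mathfrak n$ we have
$$[x,f_{kl}]=\sum_i x_{ik}f_{il}-\sum_jx_{lj}f_{kj}.\tag{2}$$
Rows and columns play symmetric roles. This follows from the mirror, or in type A from reversing the order and applying $x\mapsto-x^T$.

Finite subsets $M,N\subset\Omega$ are always taken to be stable under the involution. Put $\mathfrak n_M=\langle f_{ij}:i<j,\ i,j\in M\rangle$ and $\mathfrak a_M=\mathfrak a\cap\mathfrak n_M$. Call $M$ *full* if $M\cap\Omega_-$ is an initial segment and $M\cap\Omega_+$ is a final segment. Then $\mathfrak a_M$ is an ideal of $\mathfrak n$. Every finite set lies in a full one.

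A *move* on an array adds a multiple of a row to a later row, or a multiple of a column to an earlier column. In types B, C, D it is accompanied by its mirror operation. Moves preserve the rank of the corner $(i,j)$ minus $tE_{ij}$, for all $i,j,t$. Hence they preserve ranks and labels.

The following lemma is standard.

**Lemma 1.** *A finite matrix, mirror-symmetric with sign $\kappa$ in types B, C, D, can be brought by moves to a unique rook matrix.*

*Proof.* Take the rightmost nonzero entry of the first nonzero row. Use it to clear its row and column, which also clears their mirrors. Delete these rows and columns and continue. The result is unique because the ranks of a rook matrix determine the positions of its rooks, and its labels are their values. ∎

**Lemma 2.** *The algebra $A=S(\mathfrak a)/\mathfrak p_\chi$ is a domain. It has no nonzero proper $\mathfrak n$-stable ideal, and $(\operatorname{Frac}A)^{\mathfrak n}=\mathbb C$. Moreover, Theorem B(1) holds.*

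*Proof.* Let $M$ be full. By (2), $\mathfrak n$ acts on $\mathfrak a_M^*$ as the Lie algebra of the unipotent group generated by moves. Orbits of this group are closed and irreducible, so their ideals are exactly the maximal $\mathfrak n$-stable ideals of $S(\mathfrak a_M)$. The ideal $\mathfrak p_\chi\cap S(\mathfrak a_M)$ is the ideal of the orbit of $\chi|_{\mathfrak a_M}$. The assertions about $A$ follow by taking the union over $M$.

Let $J$ be primitive. By Engel's theorem, a nonzero $\mathfrak n$-stable ideal of $S(\mathfrak a_M)/(J\cap S(\mathfrak a_M))$ contains a nonzero invariant. This invariant is central in $U(\mathfrak n)/J$, so it is a scalar by Schur's lemma for algebras of countable dimension. Thus $J\cap S(\mathfrak a_M)$ is the ideal of an orbit.

These orbits are compatible under restriction. By Lemma 1 their rook matrices fit together into a rook matrix $\chi$, and $J\cap S(\mathfrak a)=\mathfrak p_\chi$. Uniqueness holds because distinct rook matrices give distinct maximal $\mathfrak n$-stable ideals. ∎

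We also need a criterion for primitivity. The descent to a countable field in its proof is a standard device; compare [IrS].

**Lemma 3.** *Let a domain $R$ be a quotient of $U(\mathfrak n)$. Suppose that*
$$v\ne0\ \text{ and }\ uyv=vyu\ \text{ for all }y\in R\quad\Longrightarrow\quad u\in\mathbb Cv.\tag{3}$$
*Then $R$ is primitive.*

*Proof.* Choose a countable basis of $R$ and a countable subfield $k\subset\mathbb C$ containing its structure constants. Let $R^0$ be the $k$-span of the basis. It is a countable ring, and $R=R^0\otimes_k\mathbb C$.

We first show that every nonzero ideal $J$ meets $R^0\setminus\{0\}$. Take $0\ne x=\sum_{i=1}^n\gamma_iu_i\in J$ with $\gamma_i\in\mathbb C$, $u_i\in R^0$ and $n$ minimal. The $\gamma_i$ are then linearly independent over $k$. For $y\in R^0$, the element $u_1yx-xyu_1\in J$ has a shorter expression, so it is zero. Hence $u_1yu_i=u_iyu_1$ for all $i$ and $y$. By (3), $x\in\mathbb Cu_1$, so $u_1\in J$.

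Write $R=\bigcup R_n$, where the $R_n$ are the images of an increasing sequence of algebras $U(\mathfrak n_M)$. For each $0\ne u\in R^0$, choose $n$ with $u\in R_n$. Engel's theorem gives a nonzero $s_u\in R_nuR_n$ that is central in $R_n$. The $s_u$ commute with one another, because the $R_n$ are nested. Every nonzero ideal of $R$ contains some $s_u$.

Let $\Gamma$ be the commutative algebra generated by the $s_u$, and let $K=\operatorname{Frac}\Gamma$. Since $R$ is a domain, there is a $K$-linear map $\varphi:R\otimes_\Gamma K\to K$ with $\varphi(1)=1$. The subalgebra of $K$ generated by $\varphi(R)$ and all $s_u^{-1}$ has countable dimension. It therefore has a homomorphism $\psi$ to $\mathbb C$.

The functional $\psi\varphi$ vanishes on $\sum_uR(s_u-\psi(s_u))$ but not at $1$. So this left ideal lies in a maximal left ideal $L$. As $\psi(s_u)\ne0$, no $s_u$ belongs to $L$. Thus $L$ contains no nonzero two-sided ideal, and $R/L$ is a faithful simple module. ∎

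## 3. Proof of Theorem B

Fix $\chi$, and put $A=S(\mathfrak a)/\mathfrak p_\chi$ and $R=U(\mathfrak n)/P_\chi$.

### A filtration

Let $w$ take the values $0,1,2$ on $\Omega_-,\Omega_0,\Omega_+$ respectively. Let $\mathfrak n_d$ be spanned by the $f_{ij}\in\mathfrak n$ with $w(j)-w(i)=d$. This is a Lie algebra grading with $\mathfrak n_2=\mathfrak a$. Choose a basis $(x_\alpha)$ of $\mathfrak n_0\oplus\mathfrak n_1$ from among the $f_{ij}$.

By the PBW theorem, $R$ is a free left $A$-module on the ordered monomials in the $x_\alpha$. Filter $R$ by giving $\mathfrak n_d$ degree $2-d$. Then
$$\operatorname{gr}R=S(\mathfrak n)/\mathfrak p_\chi S(\mathfrak n)=A[x_\alpha]=:\mathcal R.$$
In particular $R$ is a domain, and its degree $0$ part is $A$. For $y\in\mathfrak n_d$, the operator $\operatorname{ad}y$ lowers degrees by at least $d$ and induces the Poisson derivation $\{y,\cdot\}$ of $\mathcal R$.

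**Lemma 4.** *Let $z\in\operatorname{Frac}\mathcal R$. Then $z\in\operatorname{Frac}A$ in each of the following situations:*

(i) *(Row) and (Col) hold, and $\{\mathfrak n,z\}=0$;*

(ii) *$a=b=\infty$, $\chi$ has no zero row or column, and $\{\mathfrak n_1+\mathfrak n_2,z\}=0$.*

*Proof.* Choose a full $M$ such that $z$ lies in the field $K_M$ generated by the image of $\mathfrak n_M$. Form the matrix
$$Z=\sum_\alpha\frac{\partial z}{\partial x_\alpha}\otimes x_\alpha\in K_M\otimes\mathfrak n_M.$$
We must show that $Z=0$. Its entries in $\Omega_-\times\Omega_+$ vanish by definition. By symmetry, it is enough to show that every column $j\in M\setminus\Omega_+$ of $Z$ vanishes.

Let $s>j$ and $s\notin M$. By (2), $f_{js}$ commutes with $\mathfrak a_M$, and the chain rule gives
$$\{z,f_{js}\}=\sum_{i\in M,\ i<j}Z_{ij}f_{is}.\tag{4}$$

Suppose first that (i) holds and $\Omega\setminus\Omega_+$ has no greatest element. Then we can choose $s\notin\Omega_+$. The $f_{is}$ in (4) are, up to sign, distinct variables $x_\alpha$ outside $\mathfrak n_M$. Since (4) vanishes, all $Z_{ij}$ vanish.

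In the remaining cases, $\Omega_+$ is infinite and every row $i<j$ of $\chi$ is nonzero. For $s\in\Omega_+\setminus M$ we have $f_{js}\in\mathfrak n_1+\mathfrak n_2$, so (4) vanishes. The $f_{is}$ with $i\notin\Omega_-$ are independent variables over the field generated by $K_M$ and $A$, while the other $f_{is}$ lie in $A$. Hence $Z_{ij}=0$ for $i\notin\Omega_-$, and
$$\sum_{i\in M\cap\Omega_-,\ i<j}Z_{ij}f_{is}=0\qquad(s\in\Omega_+\setminus M).\tag{5}$$

Let $l\in\Omega_+\cap M$, so that $s<l$. By (2), the derivation $\{\cdot,f_{sl}\}$ of $A$ kills $\mathfrak a_M$ and sends each $f_{is}$ in (5) to $f_{il}$. Extend it to $\operatorname{Frac}\mathcal R$ by letting it kill all $x_\alpha$. The extension kills $K_M$. Applying it to (5), we see that (5) holds for every $s\in\Omega_+$.

Thus (5) is a linear relation among rows of the $\Omega_-\times\Omega_+$ matrix $(f_{is})$ over $A$. The corresponding rows of the rook matrix $\chi$ are nonzero. So some maximal minor of these rows is nonzero at $\chi$, and hence nonzero in $A$. The relation is therefore trivial. ∎

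### Sufficiency in (2) and (3)

Assume (Row) and (Col). We verify condition (3) of Lemma 3. Suppose that $u,v\ne0$ and $uyv=vyu$ for all $y\in R$. Then $uv=vu$, and so $u[y,v]=v[y,u]$. Taking $y\in\mathfrak n_d$ and passing to symbols gives
$$\bar u\{y,\bar v\}=\bar v\{y,\bar u\}.$$
So $\bar u/\bar v$ is $\mathfrak n$-invariant. By Lemmas 4 and 2, it is a scalar $\gamma$.

The element $u-\gamma v$ satisfies the same identity as $u$ and has smaller degree than $v$. If it were nonzero, its symbol would again be a scalar multiple of $\bar v$, which is impossible. So $u=\gamma v$, and $R$ is primitive by Lemma 3.

Now assume that $a=b=\infty$ and $\chi$ has no zero row or column. In a nonzero ideal of $R$, take a nonzero element $u$ of least degree. It commutes with $\mathfrak n_1+\mathfrak n_2$, since these commutators lower degrees. Lemma 4(ii) gives $\bar u\in\mathcal R\cap\operatorname{Frac}A=A$, so $u\in A$. By Lemma 2 the ideal contains $1$. Hence $R$ is simple.

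### Elements attached to a zero row

Suppose that $\chi$ has a zero row, and let $i$ be the first one. Call $(d_1,\dots,d_i)\in A^i$ a *relation* if $\sum_kd_kf_{kl}=0$ for all $l\in\Omega_+$.

The $i\times i$ minors of the first $i$ rows span an $\mathfrak n$-stable space vanishing at $\chi$. They are therefore zero in $A$, and a nonzero relation exists. The first $i-1$ rows are independent, so every nonzero relation has $d_i\ne0$.

By (2), if $d$ is a relation and $x\in\mathfrak n$, then
$$d'_k=\{x,d_k\}+\sum_{p\le i}x_{kp}d_p$$
is a relation with $d'_i=\{x,d_i\}$. So the last coordinates of relations form a nonzero $\mathfrak n$-stable ideal of $A$. By Lemma 2 we can choose $d$ with $d_i=1$. Then $d'_i=0$, so $d'=0$:
$$\{x,d_k\}=-\sum_{p\le i}x_{kp}d_p.\tag{6}$$
Evaluating the relation at $\chi$ gives $d_k(\chi)=0$ for $k<i$.

For $l>i$ put $z_l=\sum_{k\le i}d_kf_{kl}\in R$. Then $z_l=0$ for $l\in\Omega_+$. For $l\notin\Omega_+$, the PBW theorem shows that $z_l$ is not a scalar. Formulas (2) and (6) give
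$$[x,z_l]=-\sum_{j>l}x_{lj}z_j\qquad(x\in\mathfrak n).\tag{7}$$

### Necessity in (2) and (3)

If (Row) fails, then $i<q$, and (7) shows that the nonscalar element $z_q$ is central. So $R$ is not primitive. The case of (Col) is symmetric.

Suppose that the condition in B(3) fails. Up to symmetry there are two cases.

*Case 1: $a=\infty$ and $\chi$ has a zero row.* By (7), $\sum_lRz_l$ is a two-sided ideal. It contains $z_{i+1}\ne0$. We show that it is proper.

Put $\mathfrak r=\langle f_{il}:l>i\rangle$ and $\mathfrak h=\mathfrak a+\mathfrak r$. By (2), $[\mathfrak h,\mathfrak h]\subset\mathfrak r$. Since row $i$ of $\chi$ is zero, $\chi$ extends to a character of $\mathfrak h$ vanishing on $\mathfrak r$. Let $\xi$ be the generator of the $\mathfrak n$-module induced from this character. The two-sided ideal $P_\chi=U(\mathfrak n)\mathfrak p_\chi$ kills $\xi$, so the induced module is an $R$-module.

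By (6), $d_k$ commutes with $f_{kl}$ for $l>i$. Hence $z_l\xi=f_{il}\xi=0$. Thus $\sum_lRz_l$ kills $\xi$ and is proper.

*Case 2: $a$ and $b$ are finite.* Then $\Omega_0$ has no least and no greatest element. Choose $i<j$ in $\Omega_0$, with $j=\bar i$ in types B, C, D. The abelian ideal $\mathfrak a'=\langle f_{kl}:k\le i,\ l\ge j\rangle$ contains $\mathfrak a$.

Extend $\chi$ by zero to $\mathfrak a'$. Let $\mathfrak p'$ be the largest $\mathfrak n$-stable ideal of $S(\mathfrak a')$ vanishing at this extension. It contains $\mathfrak p_\chi$ and all minors of $(f_{kl})_{k\le i,\,l\ge j}$ of size greater than $\operatorname{rk}\chi$.

Take such a minor of even size, with rows and columns in $\Omega_0$ that are mirror to each other. It is a nonzero polynomial in the $x_\alpha$, so it is not in $P_\chi$. Hence the proper ideal $\mathfrak p'U(\mathfrak n)$ strictly contains $P_\chi$. ∎

## 4. Proof of Theorem A

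Let $\mathfrak q_c\subset S(\mathfrak a)$ be the ideal generated by the $\Delta_k-c_k$. By the PBW theorem, $J_c\cap S(\mathfrak a)=\mathfrak q_c$.

For $k\le m$, the $k$-th *pivot* is the position $(k,k')$ in types A, C. In types B, D it is $(2k-1,(2k)')$, together with its mirror. Put $\Delta_0=c_0=1$.

### Necessity in (1)

Let $J_c$ be primitive. By Theorem B(1), $\mathfrak q_c=\mathfrak p_\chi$ for a rook matrix $\chi$. This is the only rook matrix with $\Delta_k(\chi)=c_k$ for all $k$. Indeed, any other such $\chi'$ would satisfy $\mathfrak p_\chi\subset\mathfrak p_{\chi'}$.

Suppose that $\chi$ has a rook at a non-pivot position $(i,j')$. In types A, C, change the signs of row $i$ and, if it exists, of column $i'$. In types B, D, take $i<j$, so that $i\in\{2k-1,2k\}$ for some $k\le m$, and change the signs of rows $2k-1,2k$ and of their mirror columns. This changes $\chi$ but none of the $\Delta_l(\chi)$, a contradiction.

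So $\chi$ is supported on the pivots. If $\chi_k$ are its values there, then $c_k=\chi_1\cdots\chi_k$.

If $\chi_k=0$ for some $k<m$, we can alter $\chi_{k+1}$ without changing $c$. If $\chi_m=0$ and $\Omega$ is not tight, we can add a rook without changing $c$: at $(m,(m+1)')$ or $(m+1,m')$ in type A, and at $(2m,(2m+1)')$ and its mirror in types B, D. Both contradict uniqueness.

### Sufficiency in (1), and (2)

Let $c$ satisfy the stated condition. Let $\chi$ be supported on the pivots, with values $\chi_k=c_k/c_{k-1}$.

The polynomial $\Delta_k$ equals $\Delta_{k-1}$ times the $k$-th pivot variable, plus a polynomial in non-pivot variables and earlier pivot variables. Since $c_{k-1}\ne0$, we can eliminate the pivot variables in turn. Hence $S(\mathfrak a)/\mathfrak q_c$ is the polynomial ring in the non-pivot variables.

By induction on $k$, a rook matrix with invariants $c$ has $k$-th pivot entry $\chi_k$. These entries leave no room for a non-pivot rook, so the matrix is $\chi$. By Lemma 1, every zero of $\mathfrak q_c$ therefore has normal form $\chi$ on each full finite set, and is a zero of $\mathfrak p_\chi$. A polynomial that vanishes everywhere is zero, so $\mathfrak p_\chi\subset\mathfrak q_c$. The reverse inclusion is clear. Thus $J_c=P_\chi$.

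If $\Omega\setminus\Omega_+$ has a greatest element, then $b=\infty$. In that case $\Omega$ is not tight, and every row of $\chi$ contains a nonzero pivot. So (Row) holds, and (Col) holds by symmetry. Theorem B now shows that $J_c$ is primitive, and that it is maximal exactly when $m=\infty$.

### Proof of (3)

Weyl algebras are simple, so assume $m=\infty$. Put $R=U(\mathfrak n)/J_c$.

*The Weyl cases.* Type C with $\Omega_0=\varnothing$ is [IP, Corollary 3.8]. In type A with $|\Omega_0|\le1$ we use the classical Heisenberg reduction. In $R$, put $e^1_{ij}=f_{ij}$ and define recursively
$$p_{kj}=e^k_{kj},\qquad q_{kj}=\chi_k^{-1}e^k_{jk'}\qquad(k<j<k'),$$
$$e^{k+1}_{ij}=e^k_{ij}-q_{ki}p_{kj}\qquad(k<i<j<k').$$
The Schur complement formula gives $e^k_{kk'}=\chi_k$.

Suppose that the $e^k_{ij}$ satisfy the commutation relations of matrix units. Then the $p_{kj},q_{kj}$ satisfy the Weyl relations, and $e^k_{ij}$ has the same commutators with them as $q_{ki}p_{kj}$ has. So the $e^{k+1}_{ij}$ commute with them, and again satisfy the commutation relations of matrix units.

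Since $|\Omega_0|\le1$, the recursion for each position $(i,j)$ stops after finitely many steps. Hence the $p_{kj},q_{kj}$ generate $R$. As $W_\infty$ is simple, $R\cong W_\infty$.

*The other cases.* A Weyl algebra $W$ has the following property:
$$D(x)\in[x,W]\quad\text{for every derivation }D\text{ and every }x\in W.\tag{8}$$
Indeed, $x$ lies in a finite Weyl subalgebra $W_n$, and $W$ is a direct sum of copies of the bimodule $W_n$. The restriction $D|_{W_n}$ has finitely many nonzero components, and each is inner by [D, 4.6.8].

We show that $R$ violates (8). In types B, D put $e=f_{12}$ and $\mathfrak k=\mathbb Ce$. In types A, C put $\mathfrak k=\langle f_{ij}:i<j,\ i,j\in\Omega_0\rangle$, which is now nonzero, and let $e$ be a root vector in $\mathfrak k$. The root vectors of $\mathfrak n$ outside $\mathfrak k$ span an ideal $\mathfrak m\supset\mathfrak a$.

Let $\mathfrak s=\langle e,h,f\rangle$ be the root $\mathfrak{sl}_2$ of $e$ in the ambient simple Lie algebra. It normalizes $\mathfrak m$, and it commutes with all $\Delta_k$. For the latter, note that in types A, C it commutes with $\mathfrak a$, while in types B, D the Pfaffians are invariant under $SL_2$ acting on the first two indices.

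Thus $R'=U(\mathfrak m)/\mathfrak q_cU(\mathfrak m)$ is a locally finite, hence semisimple, $\mathfrak s$-module. Choose an $\mathfrak s$-invariant functional $\tau$ on $R'$ with $\tau(1)=1$. By the PBW theorem, $R=R'\otimes U(\mathfrak k)$ as a vector space. The map $\tau\otimes\mathrm{id}:R\to U(\mathfrak k)$ commutes with $\operatorname{ad}e$.

Now $\operatorname{ad}h$ induces a derivation of $R$ sending $e$ to $2e$. If (8) held, applying $\tau\otimes\mathrm{id}$ would give $2e=[e,y]$ with $y\in U(\mathfrak k)$. We could then replace $y$ by its component of weight zero. That component is a scalar, a contradiction. ∎

## 5. Proof of Theorem C

Let $\Omega$ be dense. For $i<j$, define derivations of $S(\mathfrak n)$ by
$$L_{ij}x=\sum_lx_{jl}f_{il},\qquad R_{ij}x=\sum_kx_{ki}f_{kj}\qquad(x\in\mathfrak n).$$
By (2), $\{f_{ij},\cdot\}=L_{ij}-R_{ij}$. The automorphisms $\exp(tL_{ij})$ and $\exp(tR_{ij})$ act on arrays as the moves. The key point is that density separates the two halves of the Poisson bracket.

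**Lemma 5.** *Every radical Poisson ideal $P\subset S(\mathfrak n)$ is stable under all $L_{ij}$ and $R_{ij}$.*

*Proof.* Let $F\in P\cap S(\mathfrak n_M)$ with $i,j\in M$, and put $G=L_{ij}F$. Fix $n>|M|$. By density, we can choose $s_1<\dots<s_n$ between $i$ and $j$, outside $M$, with $s_p\ne\bar s_q$ for all $p,q$. Let $s$ be any of these elements.

By (2),
$$\{f_{sj},F\}=\sum_{l\in M,\ l>j}F_lf_{sl},\qquad G=\sum_lF_lf_{il},\qquad\{f_{is},F_l\}=\sum_{k\in M,\ k<i}F_{lk}f_{ks},$$
where $F_l,F_{lk}\in S(\mathfrak n_M)$ do not depend on $s$. Put
$$H_{pq}=\sum_{l,k}f_{s_pl}\,F_{lk}\,f_{ks_q}.$$
Then
$$G+H_{pp}=\{f_{is_p},\{f_{s_pj},F\}\}\in P.$$
For $p<q$, the element $f_{s_ps_q}$ commutes with $\mathfrak n_M$ and with the $f_{s_pl}$. Hence
$$-H_{pq}=\{f_{s_ps_q},G+H_{pp}\}\in P.$$

Modulo $P$, the $n\times n$ matrix $H$ is therefore triangular, with all diagonal entries equal to $-G$. Its definition shows that it has rank at most $|M|<n$. Taking determinants gives $G^n\in P$, so $G\in P$. Stability under $R_{ij}=L_{ij}-\{f_{ij},\cdot\}$ follows. ∎

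Let $O(\lambda)$ be the orbit of $\lambda$ under moves. The ideal $I(\lambda)$ is prime [D, 3.3.2], so by Lemma 5 it vanishes on $O(\lambda)$. Conversely, the ideal of $O(\lambda)$ is stable under all $L_{ij}$ and $R_{ij}$, so it is Poisson. Therefore
$$I(\lambda)\text{ is the ideal of }O(\lambda).\tag{9}$$

### Proof of (1)

Suppose that $I(\lambda)=I(\mu)$. An upper bound on the rank of the corner $(i,j)$ minus $tE_{ij}$ is given by polynomial equations and is preserved by moves. By (9), it holds for $\lambda$ if and only if it holds for $\mu$. So ranks and labels agree.

For the converse, fix a finite set $M$. By (1) and (9), it suffices to show that the set $O(\lambda)|_{\mathfrak n_M}$ depends only on the ranks and labels of $\lambda$. This set is the directed union, over finite $N\supset M$, of the sets $O_N$ obtained using moves with indices in $N$. We describe $O_N$ for large $N$.

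**Step 1: a sum over blocks.** Complete the array $\lambda|_{\mathfrak n_N}$ by zeros to a square matrix and apply Lemma 1. Entries above the diagonal transform among themselves. So moves take $\lambda|_{\mathfrak n_N}$ to a rook array $\nu$, which has the same ranks and labels as $\lambda|_{\mathfrak n_N}$.

Divide $\Omega$ into *cells*: the points of $M$, and the intervals (*gaps*) into which $M$ cuts the rest of $\Omega$. A *block* is a product of two cells. For a cell $C$, put
$$\mathcal U_C=\{u\in\mathbb C^M:u_i=0\text{ for }i<C\},\qquad\mathcal V_C=\{v\in\mathbb C^M:v_j=0\text{ for }j>C\}.$$
If $C=\{k\}\subset M$, impose in addition $u_k=1$ and $v_k=1$ respectively.

Moves amount to multiplication by lower unitriangular matrices on the left and on the right. So $O_N$ consists of the above-diagonal parts of the matrices
$$\sum_{k,l\in N}\nu_{kl}\,u^k\otimes v^l.$$
Here $u^k$ ranges over $\mathcal U_C$ for the cell $C$ of $k$, and $v^l$ ranges over $\mathcal V_{C'}$ for the cell $C'$ of $l$. In types B, C, D, the vector $v^{\bar k}$ is the mirror of $u^k$. There are no other constraints.

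Different rooks use different rows and columns. Hence $O_N$ is the Minkowski sum of the contributions of the blocks, or of mirror pairs of blocks in types B, C, D.

Consider a block $C\times C'$ with $d$ rooks, in which at least one cell is a gap. Its contribution depends only on $d$. If the block is not self-mirror, this is because the values $\nu_{kl}$ can be absorbed into the vectors belonging to a gap. If it is self-mirror, it contributes all symmetric (type C) or skew-symmetric (types B, D) tensors of rank at most $d$ in $\mathcal U_C\otimes\mathcal U_C$.

If $d>|M|$, both cells are gaps. The contribution is then the whole vector space $\mathcal U_C\otimes\mathcal V_{C'}$, mirror-symmetrized in types B, C, D.

**Step 2: positions of infinite rank.** Let $i<j$ lie in $M$, with $r(i,j)=\infty$. For large $N$, one of the finitely many blocks in this corner has more than $|M|$ rooks. The vector space it contributes contains $E_{ij}$ in type A, and $E_{ij}+\kappa E_{\bar j\bar i}$ in the other types. So for large $N$, the set $O_N$ is the full preimage in $\mathfrak n_M^*$ of its projection to the positions of finite rank.

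**Step 3: positions of finite rank.** That projection involves only blocks contained in corners of finite rank. The number of rooks in such a block $C\times C'$ is an alternating sum of four ranks of $\lambda|_{\mathfrak n_N}$, taken on rows $\le C$ or $<C$ and columns $\ge C'$ or $>C'$. For large $N$, these equal the ranks of $\lambda$ on the same regions. Each of those is the supremum of $r$ over the region.

It remains to identify the value of a rook of $\nu$ at a position $(i,j)\in M\times M$ of finite rank. This value is the label of $\lambda|_{\mathfrak n_N}$ at $(i,j)$. Consider the sets $N$ for which the truncated corner has rank $r(i,j)$. Among them, a label for a larger set is also a label for a smaller one, and $t$ is a label for all of them exactly when it is a label of $\lambda$. So for large $N$, the array $\nu$ has a rook at $(i,j)$ exactly when $\lambda$ has a label there, and the rook's value is that label.

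Thus for large $N$, the set $O_N$ is determined by the ranks and labels of $\lambda$. ∎

### Proof of (2)

**From a placement to a form.** For each rook $\rho=(X,Y)$, counted with multiplicity, define $u_\rho\in\mathbb C^\Omega$ as follows. If $X$ has a least element, take the unit vector at that element. Otherwise take the indicator function of a coinitial subset of $X$. These coinitial subsets can be chosen pairwise disjoint, by meeting countably many requirements one element at a time. Define $v_\rho$ similarly from $Y$. Let $t_\rho$ be the label of $\rho$ if it has one, and any nonzero scalar otherwise.

In types B, C, D, lift the mirror to an involution $\rho\mapsto\bar\rho$ of the multiset. In types B, D choose it without fixed points, using the parity condition. Take $v_{\bar\rho}$ to be the mirror of $u_\rho$, and $t_{\bar\rho}=\kappa t_\rho$.

The sum $\lambda=\sum_\rho t_\rho u_\rho\otimes v_\rho$ is finite in each row, so it defines a linear form. Exactly the rooks lying in a corner contribute to that corner. Their vectors $u_\rho$, restricted to its rows, are distinct unit vectors or vectors with infinite pairwise disjoint supports. They are therefore linearly independent, and the same holds for the $v_\rho$.

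So the rank of the corner is the number of rooks lying in it. This includes the infinite case, because every such $v_\rho$ occurs in the expansion of some row.

If the rank is finite, subtracting $tE_{ij}$ can lower it only when the unit vectors at $i$ and $j$ lie in the spans of these $u_\rho$ and $v_\rho$ respectively. They must then equal some $u_\rho$ and $v_{\rho'}$. The rank drops exactly when $\rho=\rho'$ and $t=t_\rho$. So $\lambda$ has the required labels.

**From a form to a placement.** Let the corner $(i,j)$ of $\lambda$ have finite rank, and let $V$ be its row space. Let $V_k\subset V$ be spanned by the rows $\le k$. Let $V^l\subset V$ consist of the vectors vanishing in the columns $\ge l$. Then
$$r(k,l)=\dim V_k-\dim(V_k\cap V^l)\qquad(k\le i,\ l\ge j).$$
Choose a basis of $V$ adapted to both chains of subspaces. To each basis vector $\xi$ attach the rook
$$X=\{k:k>i\text{ or }\xi\in V_k\},\qquad Y=\{l:l<j\text{ or }\xi\notin V^l\}.$$
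Exactly $r(k,l)$ of these rooks lie in each subcorner $(k,l)$. By inclusion–exclusion, this property determines the multiset.

A rook lying in two corners lies in their intersection. So these multisets fit together into a single mirror-invariant multiset, with the correct count in every corner of finite rank.

Two rooks occupying row $k$ would lie in a common corner $(k,j)$ of finite rank. This is impossible, since deleting one row lowers the rank by at most one. The same applies to columns. The number of rooks occupying both row $i$ and column $j$ is the alternating sum from Step 3. So such a rook exists exactly when $(i,j)$ has a label, and we give it that label.

In types B, D, every finite $r(i,\bar i)$ is even. Hence each such corner contains an even number of self-mirror rooks. Their segments $X$ form a chain, so each has even multiplicity.

Finally, for each $(i,j)$ with $r(i,j)=\infty$, add infinitely many copies of the rook $(\{k:k>i\},\{l:l<j\})$. By density it lies in some corner and occupies no row or column. It lies in no corner of finite rank.

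If $r(i,j)=\infty$, then also $\sup_{k<i,\,l>j}r(k,l)=\infty$. So either one of these ranks is infinite, or they are finite and unbounded. In both cases infinitely many rooks lie in the corner $(i,j)$. We have obtained a placement with the ranks and labels of $\lambda$. ∎

## 6. Density cannot be dropped

In type A, let $i<j<k<l$ with $j$ and $k$ adjacent. The arrays $\lambda_t=E_{ik}+E_{jl}+tE_{ij}$ differ by moves, so they have the same ranks and labels.

All of them vanish on the Lie ideal spanned by the $f_{pq}$ for which the interval $[p,q]$ lies in neither $[i,k]$ nor $[j,l]$. Modulo this ideal, (2) shows that $f_{ij}f_{jl}+f_{ik}f_{kl}$ is Poisson central. Its value at $\lambda_t$ is $t$. So the ideals $J(\lambda_t)$ are pairwise distinct.

More generally, in type A an interval of $n$ consecutive elements makes the algebra of strictly upper triangular $n\times n$ matrices a quotient of $\mathfrak n$. A classification of all primitive ideals for all orders would therefore contain the classification of coadjoint orbits of all unitriangular groups, which we do not attempt.
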